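\documentclass{article}
\usepackage{amsmath,amssymb,amscd,amsthm,fullpage}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\renewcommand{\AA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\Wbar}{\overline{\WW}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the explicit reciprocity law\\
for local fields with imperfect residue fields}
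\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zerbes's explicit reciprocity law for de Rham
representations of a complete discrete valuation field of mixed characteristic
whose residue field has a finite $p$-basis. The analytic and cohomological
properties of the $(\phi,G)$-module which are needed, overconvergence included,
are all deduced from one estimate for the Galois action modulo $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

Fix an odd prime $p$. For a de Rham representation $V$ of the Galois group of a
finite extension $F$ of $\QQ_p$, the exponential of Bloch and Kato~\cite{BK}
gives by duality a map $\exp^*:H^1(F,V)\to\DD_{\dR}(V)$. The reciprocity law of
Cherbonnier and Colmez (Th\'eor\`eme IV.2.1 in~\cite{CC99}) computes this map
from the $(\phi,\Gamma)$-module $\DD(V)$. An element $x\in\DD(V)^{\psi=1}$
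determines a Galois cohomology class, whose dual exponential can be read off from
$\phi^{-n}(x)$ for large $n$.
\medskip

Now let $L$ be a complete discrete valuation field of mixed characteristic
$(0,p)$ whose residue field satisfies $[k_L:k_L^p]=p^{d-1}$. In~\cite{Z}, Zerbes
defines dual exponential maps for $L$ in every degree, with values in the
cohomology $H^\bullet_{\dR}(V)$ of the connection on $\DD_{\dR}(V)$, and extends
the reciprocity law to them. We give a new proof of this result, which is
Theorem~1.1 in~\cite{Z}.

\begin{thm}\label{main}
Let $V$ be a de Rham representation of $\calG_L$. For all sufficiently large $n$
we have $\DD^{\dagger,n}(V)^{\psi=1}=\DD(V)^{\psi=1}$, and the square
\[
\begin{CD}
H^i(G_L,\DD^{\dagger,n}(V)^{\psi=1}) @>{\phi^{-n}}>> H^i(L,V\otimes\BB_{\dR}^\nabla)\\
@V{\delta^{(i)}}VV @VV{\cong}V\\
H^i(L,V) @>{\exp^*}>> H^i_{\dR}(V)\oplus H^{i-1}_{\dR}(V)
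\end{CD}
\]
commutes for $1\le i\le d$. If $T\subset V$ is a stable lattice, the lower bound
for $n$ depends on $V$ only through $T/pT$.
\end{thm}

All four maps are constructed below. The difficulty of the theorem lies in three
facts: $\DD(V)^{\psi=1}$ is overconvergent; $\DD(V)^{\psi=0}$ has no
$G_L$-cohomology; and an overconvergent cocycle in $\DD(V)^{\psi=0}$ has an
overconvergent primitive. In~\cite{Z} these are derived, by Laurent series
estimates and Koszul complexes, from results of Andreatta and Brinon~\cite{AB}
which rest on a generalised Tate--Sen method. The results in question are the
overconvergence theorem and the invertibility of certain operators on summands of
$\DD(V)^{\psi=0}$ and of its overconvergent part. The proof in~\cite{Z} also uses
the computation of Galois cohomology and the Artin--Schreier theory of Andreatta
and Iovita~\cite{AI}, and a comparison of the complexes attached to $\phi$ and
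$\psi$.

We assume none of these results. From $p$-adic Hodge theory we take only the
construction of $\DD(V)$ and of the period rings, and the theorem of Kato which
is needed to define $\exp^*$. The starting point is the inequality
\[
v\big((g-1)x\big)\ge v(x)+p^m-C\qquad(x\in\DD(T)/p,\quad g\equiv1\bmod p^m),
\]
which is a matter of linear algebra over a Laurent series field
(Proposition~\ref{estimate}). By induction on Teichm\"uller digits, it implies
that every element of $\DD(T)/p$ has a lift of the same size
(Theorem~\ref{lifts}). With such lifts, it is enough to invert operators modulo
$p$, where a geometric series suffices. The three facts then follow from a single
statement, Proposition~\ref{inverse}.
\medskip

Several ingredients come from earlier work. The cocycle representing
$\delta^{(i)}$ and the final application of $\phi^{-n}$ are those of~\cite{CC99}
and~\cite{Z}, as is the use of the contracting property of $\psi$. Splitting into
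monomials and treating $g-1$ as a perturbed scalar goes back to~\cite{CC98}; see
also~\cite{AB,Ked15}. For $d=1$, an estimate like the one above is proved by
Berger and Rozensztajn~\cite{BR}. The principle that decompletion is controlled
in characteristic $p$ is developed by Kedlaya and Liu~\cite{KL}.
Lemma~\ref{ext} condenses the Koszul argument of~\cite{Z}; related vanishing
theorems are in~\cite{AI,Ked16,CK}. Theorem~\ref{lifts} is a form of the
overconvergence theorem of~\cite{CC98,AB}, which for perfect residue fields has
several other proofs~\cite{Ked15,Gao,DL}. We have not found the induction by
which we prove it in the literature. It uses neither Tate--Sen descent nor
changes of basis.

\subsection{Notation}

\begin{itemize}
\item $\calG_F$ is the absolute Galois group of a field $F$, and
$H^i(F,-)=H^i(\calG_F,-)$. The cyclotomic character is $\chi$.
\item Cochains are continuous, and $\partial$ is their differential. For an
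increasing union such as $\DD(V)=\bigcup p^{-j}\DD(T)$ or
$\BB_{\dR}=\bigcup t^{-j}\BB_{\dR}^+$, and for its subquotients, a cochain takes
values in one term of the union.
\item $\Lambda(G)=\ZZ_p[[G]]$ is the Iwasawa algebra of a profinite group $G$.
\item An additive operator $f$ on a space with a valuation $v$ \emph{gains}
$\lambda$ if $v(fx)\ge v(x)+\lambda$ for all $x$.
\end{itemize}

\section{The Iwasawa tower}\label{tower}

Choose units $X_1,\dots,X_{d-1}$ of $L$ lifting a $p$-basis of $k_L$, and a
complete subfield $K\subset L$ containing them, with uniformiser $p$ and residue
field $k_L$. Put $K_m=K(\mu_{p^m},X_1^{1/p^m},\dots,X_{d-1}^{1/p^m})$ and
$K_\infty=\bigcup K_m$. Let $\calH_L=\calG_{LK_\infty}$ and
$G_L=\calG_L/\calH_L$.

The Kummer cocycles $\eta_j$ of the $X_j$ and the character $\chi$ identify
$G_K=\Gal(K_\infty/K)$ with $\ZZ_p^{d-1}\rtimes\ZZ_p^\times$, and $G_L$ with an
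open subgroup. So for large $m$ the group $U_m=\Gal(K_\infty/K_m)$ is an open
normal subgroup of $G_L$. It has topological generators
$\gamma,h_1,\dots,h_{d-1}$ defined by
\[
\chi(\gamma)=(1+p^m)^{-1},\quad \eta_l(\gamma)=0,\qquad
\chi(h_j)=1,\quad \eta_l(h_j)=p^m\delta_{jl}.
\]
The $h_j$ commute, and $h_j\gamma=\gamma h_j^{1+p^m}$. For
$J\subset\{1,\dots,d-1\}$ put
\[
f_J=\gamma\prod_{j\in J}\big(1+h_j+\dots+h_j^{p^m}\big)-1\in\ZZ[U_m].
\]
Then $f_\emptyset=\gamma-1$, and
\begin{equation}\label{commute}
(h_j-1)f_J=f_{J\cup\{j\}}(h_j-1)\qquad(j\notin J).
\end{equation}

\section{Background on $p$-adic representations}

\subsection{$(\phi,G_L)$-modules}

We recall the basic constructions from~\cite{And} and~\cite{Sch}. Let $\tilde\EE$
be the tilt of the completed algebraic closure of $K$. It is a complete
algebraically closed field of characteristic $p$, with ring of integers
$\tilde\EE^+$. The chosen $p$-power roots of $1$ and of $X_j$ give elements
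$\varepsilon,\tilde X_j\in\tilde\EE^+$, and we normalise the valuation by
$v(\varepsilon-1)=1$. Put $\tilde\AA=W(\tilde\EE)$, $\tilde\AA^+=W(\tilde\EE^+)$
and $\pi=[\varepsilon]-1$.

The field of norms $\EE_K\cong k_L((\varepsilon-1))$ is a subfield of $\tilde\EE$
with $p$-basis $\varepsilon,\tilde X_1,\dots,\tilde X_{d-1}$. The group $G_K$
acts on it, and acts trivially on its residue field. Its ring of integers lifts
to a subring $\AA_K^+\cong O_K[[\pi]]$ of $\tilde\AA^+$ containing the
$[\tilde X_j]$. The $p$-adic completion $\AA_K$ of $\AA_K^+[1/\pi]$ is a Cohen
ring for $\EE_K$. Let $\AA\subset\tilde\AA$ be the $p$-adic completion of its
maximal unramified extension. Both $\AA_K$ and $\AA$ are stable under $\calG_K$
and the Frobenius $\phi$.

Let $V$ be any $p$-adic representation of $\calG_L$, with a stable lattice $T$.
Put
\[
\WW=T\otimes_{\ZZ_p}\tilde\AA,\qquad
D=\DD(T)=(T\otimes_{\ZZ_p}\AA)^{\calH_L},\qquad \DD(V)=D[1/p].
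\]
We give $\WW$ the weak topology, for which $\calG_L$ acts continuously. The
submodule $D$ is closed, and is finite free over $\AA_K$. Its reduction
$\Dbar=D/pD$ depends only on $T/pT$, and is a finite-dimensional $\EE_K$-subspace
of $\Wbar=\WW/p\WW$.

For $a=(a_0,\dots,a_{d-1})\in\{0,\dots,p-1\}^d$ let
$e_a=\varepsilon^{a_0}\tilde X_1^{a_1}\cdots\tilde X_{d-1}^{a_{d-1}}$. The
$[e_a]$ form a basis of $\AA$ over $\phi(\AA)$, so
\[
D=\bigoplus_a D_a,\qquad D_a=[e_a]\,\phi(D).
\]
Write $\pr_a$ for the projections and $\Dbar_a=D_a/pD_a$. The operator
$\psi=p^{-d}\phi^{-1}\Tr_{\AA/\phi(\AA)}$ commutes with $G_L$ and equals
$\phi^{-1}\pr_0$. In particular $\psi\phi=1$ and
$D^{\psi=0}=\bigoplus_{a\ne0}D_a$. For $g\in U_m$ we have
\[
g(e_a)=\varepsilon^{\kappa_a(g)}e_a,\qquad
\kappa_a(g)=a_0(\chi(g)-1)+\sum_{j\ge1}a_j\eta_j(g)\in p^m\ZZ_p .
\]
Hence each $D_a$ is stable under $U_m$ when $m\ge1$ and $U_m\subset G_L$.

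\subsection{Teichm\"uller digits}

Fix a basis of $T$. For $y\in\Wbar$, let $v(y)$ be the least valuation of a
coordinate of $y$, and let $[y]\in\WW$ be the coordinatewise Teichm\"uller lift.
Every $z\in\WW$ is uniquely a sum $\sum_{k\ge0}p^k[z_k]$, and we call the
$z_k\in\Wbar$ its \emph{digits}. The weak topology is the product topology on the
digits. Adding $p^ky$ to $z$ adds $y_0$ to $z_k$ and does not change the earlier
digits. For $s\ge0$ and $k\ge0$ put
\[
w_{s,k}(z)=\min_{j<k}\big(v(z_j)+js\big)\in\RR\cup\{+\infty\},\qquad
w_s(z)=\inf_k w_{s,k}(z).
\]
These are the usual Gauss valuations (cf.~\cite{CC98,Ked15}). They are
non-decreasing in $s$. For each $s$, the $w_{s,k}$ define the weak topology. They
have the following properties.
\begin{itemize}
\item[(W1)] $w_{s,k}$ is ultrametric, invariant under $\calG_L$, and not lowered
by multiplication by elements of $\tilde\AA^+$.
\item[(W2)] $w_{s,k+1}(pz)=w_{s,k}(z)+s$, and
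$p\,w_{s,k}(z)=w_{ps,k}(\phi z)\ge w_{s,k}(\phi z)$.
\item[(W3)] The carry $(y+z)_k-y_k-z_k$ has valuation at least
$\min\{w_{0,k}(y),w_{0,k}(z)\}$. For $g\in\calG_L$, the carry
$(gz-z)_k-(g-1)z_k$ has valuation at least $w_{0,k}(z)$.
\end{itemize}
Property (W1) is the standard consequence of the homogeneity of Witt vector
addition, and (W2) is clear. For (W3), write $z\equiv z'+p^k[z_k]\bmod p^{k+1}$
with $z'=\sum_{j<k}p^j[z_j]$, and similarly for $y$. The carries are then
$(y'+z')_k$ and $(gz'-z')_k$, to which (W1) applies with $s=0$.
\medskip

\noindent{\bf Definition.} A subset of $\WW$, or a function with values in $\WW$,
is \emph{$s$-bounded} if $w_s$ is bounded below on it.

\subsection{Rings of periods}

We follow~\cite{Kato} and~\cite{Bri}. The ring $\BB_{\dR}^{\nabla+}$ is the
completion of $\tilde\AA^+[1/p]$ along $\xi=[\tilde p]-p$, where
$\tilde p=(p,p^{1/p},\dots)$. It is the inverse limit of the Banach spaces
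$\tilde\AA^+[1/p]/\xi^j$, and $t=\log[\varepsilon]$ is a uniformiser. With
$u_j=X_j-[\tilde X_j]$ we have
\[
\BB_{\dR}^\nabla=\BB_{\dR}^{\nabla+}[1/t],\qquad
\BB_{\dR}^+=\BB_{\dR}^{\nabla+}[[u_1,\dots,u_{d-1}]],\qquad
\BB_{\dR}=\BB_{\dR}^+[1/t].
\]
The last ring is filtered by $\Fil^r=t^r\BB_{\dR}^+[u_1/t,\dots,u_{d-1}/t]$. It
carries the equivariant connection
$\nabla=\sum_j\partial/\partial u_j\otimes dX_j$. We write $\Omega^q$ for the
$q$th exterior power of $\bigoplus_jK\,dX_j$.

The representation $V$ is de Rham if the filtered $L$-vector space
$\DD_{\dR}(V)=(V\otimes\BB_{\dR})^{\calG_L}$ has dimension $\dim V$. The groups
$H^i_{\dR}(V)$ are the cohomology of the complex
$\calD=(\DD_{\dR}(V)\otimes_K\Omega^\bullet,\nabla)$.

Put $s_n=p^nv(\tilde p)=(p-1)p^{n-1}$. As in~\cite{CC99}, $\DD^{\dagger,n}(V)$ is
the $\QQ_p$-span of the $z\in D$ with $v(z_k)+ks_n\to\infty$.

\begin{lem}\label{iota}
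Let $s<s_n$. The series $\phi^{-n}(z)=\sum_kp^k[\phi^{-n}z_k]$ defines a
$\ZZ_p$-linear equivariant map from $\{z\in\WW:w_s(z)>-\infty\}$ to
$V\otimes\BB_{\dR}^{\nabla+}$. It is the identity on $T$, and it is continuous on
$s$-bounded sets.
\end{lem}
\begin{proof}
For every $l\in\ZZ$, the element $[\tilde p]^l=p^l(1+\xi/p)^l$ lies in
$p^{l-j}\tilde\AA^+$ modulo $\xi^j$. Suppose that $w_s(z)\ge\mu$, and put
$l_k=\lfloor(\mu-ks)/s_n\rfloor$. The $k$th term of the series is a continuous
function of $z$ with values in $p^k[\tilde p]^{l_k}T\otimes\tilde\AA^+$. Since
$k+l_k\to\infty$, the series converges uniformly modulo each $\xi^j$, which gives
continuity. On $T\otimes\tilde\AA^+[1/[\tilde p]]$ the map is induced by an
equivariant ring homomorphism. Linearity and equivariance follow in general by
approximating $z$ by its truncations.
\end{proof}

\noindent{\bf Note.} For $s<s_n$, the topology defined by $w_{s_n}$ agrees with
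the weak topology on any $s$-bounded set, because the late digits contribute
uniformly little. By Corollary~\ref{psione} below, it therefore does not matter
which of the two is used on $D^{\psi=1}$ in Theorem~\ref{main}.

\section{Overconvergence}

\subsection{The Galois action modulo $p$}

The projections $\pr_a$ of $\Dbar$ are linear over the complete field
$\phi(\EE_K)$, over which $\Dbar$ has finite dimension. So there is an integer
$C\ge1$ with
\begin{equation}\label{C}
v(\pr_ax)\ge v(x)-C\qquad\text{for all $a$ and all $x\in\Dbar$}.
\end{equation}

\begin{prop}\label{estimate}
If $m$ is large, then $g-1$ gains $p^m-C$ on $\Dbar$ for every $g\in U_m$.
\end{prop}
\begin{proof}
Let $\lambda=\inf_{x\ne0}\big(v(gx-x)-v(x)\big)$, which we may suppose finite. We
first show that $\lambda>C$ when $m$ is large. Choose $r$ with $p^r>C$. Since $g$
is trivial on the residue field of $\EE_K$ and $\chi(g)\equiv1\bmod p$, the
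operator $g-1$ gains $1$ on $\EE_K$. So it gains $p^r$ on $\phi^r(\EE_K)$. This
field is complete and discretely valued, so $\Dbar$ has a finite orthogonal basis
over it. By continuity, $g-1$ gains $p^r$ on each basis vector once $m$ is large,
and then $\lambda\ge p^r$.

Frobenius now improves this bound. For $y\in\Dbar$ we have
\begin{equation}\label{perturb}
\big(g-\varepsilon^{\kappa_a(g)}\big)\big(e_a\phi(y)\big)
=\varepsilon^{\kappa_a(g)}e_a\,\phi\big((g-1)y\big),
\end{equation}
and $v(\varepsilon^{\kappa_a(g)}-1)\ge p^m$. Thus $g-1$ gains
$\min\{p^m,p\lambda\}$ on each $\Dbar_a$, and~\eqref{C} gives
$\lambda\ge\min\{p^m,p\lambda\}-C$. As $p\lambda-C>\lambda$, this forces
$\lambda\ge p^m-C$.
\end{proof}

From now on we fix such an $m$, large enough that $U=U_m$ lies in $G_L$ and that
\[
N:=p^m-C\ >\ N':=(p^m+C)/p .
\]
For $a\ne0$ we define a finite set $S_a\subset\ZZ[U]$. If $a_j\ne0$ for some
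$j\ge1$, choose one such $j$ and put $S_a=\{h_j-1\}$. Otherwise let $S_a$ consist
of all the $f_J$. In both cases $S_a$ contains an element of the form $g-1$.

\begin{cor}\label{modp}
Every $f\in S_a$ is bijective on $\Dbar_a$, and $v(fx)=v(x)+p^m$ for
$x\in\Dbar_a$.
\end{cor}
\begin{proof}
We compute on $\Dbar_a$ modulo operators which gain $pN$. By~\eqref{perturb},
each $g\in U$ is congruent to the scalar $\varepsilon^{\kappa_a(g)}$. In the
first case this gives $f\equiv\varepsilon^{a_jp^m}-1$. In the second case every
$h_j\equiv1$, so $f_J\equiv\gamma-1\equiv\varepsilon^{\kappa_a(\gamma)}-1$,
because $1+p^m=1$ in characteristic $p$. Either way, $f$ is congruent to a scalar
of valuation exactly $p^m$. Since $pN>p^m$ and $\Dbar_a$ is complete, a geometric
series inverts $f$.
\end{proof}

For $y\in\Wbar$, let $\rho(y)=\sup_{x\in\Dbar}v(y-x)$ be the quotient valuation
on $\Wbar/\Dbar$. The supremum is attained, since $\Dbar$ is closed in the
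finite-dimensional space $\Dbar+\EE_Ky$, on which the finite values of $v$ lie in
finitely many cosets of $\ZZ$. Let $\calG'$ be the preimage of $U$ in $\calG_L$.

\begin{cor}\label{distance}
Let $y\in\Wbar$ and $\mu\in\RR$. If $\rho(\phi y)\ge p\mu$ and
$\rho((g-1)y)\ge\mu$ for all $g\in\calG'$, then $\rho(y)\ge\mu-N'$.
\end{cor}
\begin{proof}
We may change $y$ by an element of valuation at least $\mu$, and by an element of
$\Dbar$. By the first hypothesis we may thus assume that $x=\phi(y)$ lies in
$\Dbar$ and that $\pr_0x=0$. Choose $a\ne0$ with $v(\pr_ax)\le v(x)$, and $g$
with $g-1\in S_a$. By the second hypothesis, $(g-1)x$ is the sum of an element of
$\phi(\Dbar)$ and an element of $\Dbar$ of valuation at least $p\mu$. Applying
$\pr_a$, and using Corollary~\ref{modp} and~\eqref{C}, we find
\[
p\,v(y)+p^m\ge v\big((g-1)\pr_ax\big)\ge p\mu-C.\qedhere
\]
\end{proof}

\subsection{Construction of overconvergent lifts}

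Put $\sigma=3N$.

\begin{thm}\label{lifts}
Every $\bar x\in\Dbar$ has a lift $x\in D$ with $w_\sigma(x)=v(\bar x)$.
\end{thm}
\begin{proof}
Write $\ell_k(z)=w_{\sigma,k}(z)-k\sigma=\min_{j<k}\big(v(z_j)-(k-j)\sigma\big)$,
and note that $w_{0,k}(z)\ge\ell_k(z)+\sigma$. We show by induction on $k$ that
\[
\rho(z_k)\ge\ell_k(z)+N\qquad\text{for all }z\in D.\tag{$P_k$}
\]
Suppose that $(P_j)$ holds for all $j<k$. We can then correct any lift of
$\bar x$ successively by elements of $pD,\dots,p^{k-1}D$ to obtain a lift $x$
with
\begin{equation}\label{good}
v(x_j)\ge v(\bar x)-j\sigma+N\qquad(0<j<k).
\end{equation}
Once all the $(P_k)$ are known, the $p$-adic limit of this process is the
required lift.

The inequality in $(P_k)$ is trivial for $z\in p^kD$, since then $z_k\in\Dbar$.
In particular $(P_0)$ holds. Let $k\ge1$, and assume $(P_j)$ for $j<k$. If
$z=x+py$ with $x,y\in D$, then
$\ell_{k-1}(y)=\ell_k(py)\ge\min\{\ell_k(x),\ell_k(z)\}$, and $z_k$ equals
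$x_k+y_{k-1}$ up to a carry. So (W3) and $(P_{k-1})$ give
\begin{equation}\label{compare}
\rho(z_k)\ge\min\big\{\rho(x_k),\ \ell_k(x)+N,\ \ell_k(z)+N\big\}
\qquad(x,z\in D,\ x\equiv z\bmod p).
\end{equation}
Let $\Delta\in[0,\infty]$ be minimal such that $\rho(z_k)\ge\ell_k(z)+N-\Delta$
for all $z\in D\setminus p^kD$. We have to show that $\Delta=0$.
\medskip

\noindent{\it Step 1: $\Delta$ is finite.} Since
$\pi^{p^k}\equiv[\varepsilon-1]^{p^k}\bmod p^{k+1}$, multiplying $z$ by the unit
$\pi^{p^k}$ adds $p^k$ to both $\rho(z_k)$ and $\ell_k(z)$. It is therefore
enough to consider $z$ with $0\le\ell_k(z)<p^k$. Then $z_0$ lies in the lattice
$\{v\ge0\}$ of $\Dbar$, so it has a lift $x$ in a fixed finitely generated
$\AA_K^+$-submodule of $D$. By (W1), $w_{0,k+1}$ is bounded below on this
submodule. Now~\eqref{compare} bounds $\rho(z_k)$ below, independently of $z$.
\medskip

\noindent{\it Step 2: $\Delta$ is zero.} Let $x$ be a lift of $\bar x\ne0$
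satisfying~\eqref{good}. Put $\ell=\ell_k(x)=v(\bar x)-k\sigma$ and
$\mu=\ell+2N-\Delta$. We verify the hypotheses of Corollary~\ref{distance} for
$x_k$, by applying the definition of $\Delta$ to $\phi(x)$ and to $(g-1)x$.

The digits of $\phi(x)$ are the $\phi(x_j)$. Hence
$\ell_k(\phi x)\ge p\ell+(p-1)\sigma\ge p(\ell+2N)$, and so
$\rho(\phi x_k)\ge p\mu$.

Let $g\in\calG'$. By~\eqref{good} we have $\ell_k(x-[\bar x])\ge\ell+N$. All
digits of $(g-1)[\bar x]$ have valuation at least $v(\bar x)$ by (W1), and the
zeroth has valuation at least $v(\bar x)+N$ by Proposition~\ref{estimate}.
Together these give $\ell_k((g-1)x)\ge\ell+N$, so that
$\rho\big((gx-x)_k\big)\ge\mu$. The carry in (W3) has valuation at least
$\ell+\sigma\ge\mu$, and therefore $\rho((g-1)x_k)\ge\mu$.

Corollary~\ref{distance} now yields
\[
\rho(x_k)\ge\ell_k(x)+N-\Delta+(N-N').
\]
For arbitrary $z\in D$, take for $x$ a lift of $z_0$ satisfying~\eqref{good},
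with $x=0$ if $z_0=0$. Then $\ell_k(x)\ge\ell_k(z)$, and~\eqref{compare} shows
that $\Delta\le\max\{0,\Delta-(N-N')\}$. As $\Delta$ is finite and $N>N'$, we
conclude that $\Delta=0$.
\end{proof}

\subsection{The operator $\psi$}

Put $s_*=p\sigma+p^m$.

\begin{prop}\label{inverse}
Every $f\in S_a$ is bijective on $D_a$. For $s\ge s_*$ and all $k$, the operators
$f^{-1}$ on $D_a$ and all the projections $\pr_a$ on $D$ lower $w_{s,k}$ by at
most $p^m$.
\end{prop}
\begin{proof}
Let $f:M\to M'$ be either an element of $S_a$ acting on $D_a$, or the sum map
$\bigoplus_aD_a\to D$. On the direct sum we take the minimum of the valuations of
the components. By Corollary~\ref{modp} and~\eqref{C}, $f$ is bijective modulo
$p$, with an inverse which lowers $v$ by at most $p^m$. As $M$ and $M'$ are
$p$-adically complete and torsion-free, $f$ is bijective.

We prove $w_{s,k}(f^{-1}y)\ge w_{s,k}(y)-p^m$ for $y\in M'$ by induction on $k$,
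the case $k=0$ being empty. Since $w_{p\sigma}([e_a]\phi z)=p\,w_\sigma(z)$,
Theorem~\ref{lifts} provides $x\in M$ with
\[
fx\equiv y\bmod p,\qquad w_{p\sigma}(x)\ge v(y_0)-p^m.
\]
By (W1), $fx$ satisfies the same bound. Its zeroth digit is $y_0$, and replacing
$p\sigma$ by $s$ adds at least $p^m$ to the contribution of every other digit.
Hence $w_s(fx)=v(y_0)\ge w_{s,k}(y)$. Writing $y=fx+py'$, we get
$w_{s,k}(py')\ge w_{s,k}(y)$. Now $f^{-1}y=x+pf^{-1}y'$, and we conclude by (W2)
and the induction hypothesis for $y'$.
\end{proof}

\begin{cor}\label{psione}
The set $D^{\psi=1}$ is $s_*$-bounded. In particular
$\DD(V)^{\psi=1}\subset\DD^{\dagger,n}(V)$ whenever $s_n>s_*$.
\end{cor}
\begin{proof}
If $\psi x=x$, then $\phi x=\pr_0x$. With $w=w_{s_*,k}$ we obtain
$p\,w(x)\ge w(\phi x)\ge w(x)-p^m$. So $w(x)\ge-p^m/(p-1)$ for every $k$.
\end{proof}

\section{The dual exponential maps}

In this section $V$ is de Rham. As in~\cite{Z}, the definition of $\exp^*$ rests
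on the following computation, which is Proposition (2.3.3) in~\cite{Kato}.

\begin{thm}[Kato]\label{kato}
Let $r\le r'$ be integers, and put $Q=V\otimes\Fil^r/\Fil^{r'}$. Then $H^0(L,Q)$
equals $\Fil^r\DD_{\dR}(V)/\Fil^{r'}\DD_{\dR}(V)$, cup product with $\log\chi$
maps it isomorphically onto $H^1(L,Q)$, and $H^i(L,Q)=0$ for $i\ge2$.
\end{thm}

\begin{prop}\label{decomposition}
The formula $(x,y)\mapsto x+\log\chi\cup y$ induces isomorphisms
\[
\nu^i:H^i_{\dR}(V)\oplus H^{i-1}_{\dR}(V)\longrightarrow
H^i(L,V\otimes\BB_{\dR}^\nabla).
\]
\end{prop}
\begin{proof}
For $r\le r'\le\infty$, with the convention $t^\infty=0$ and $\Fil^\infty=0$, put
\[
P_{r,r'}=V\otimes t^r\BB_{\dR}^{\nabla+}/t^{r'}\BB_{\dR}^{\nabla+},\qquad
Q^q_{r,r'}=V\otimes(\Fil^{r-q}/\Fil^{r'-q})\otimes_K\Omega^q .
\]
The homotopy of the formal Poincar\'e lemma, given by termwise integration in the
$u_j$, is continuous and respects these filtrations. So
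$(Q^\bullet_{r,r'},\nabla)$ is a resolution of $P_{r,r'}$ which stays exact on
cochains. Hence $H^\bullet(L,P_{r,r'})$ is the cohomology of the total complex of
$\calG_L$-cochains in $Q^\bullet_{r,r'}$.

Take $r$ so small that $\Fil^r\DD_{\dR}(V)=\DD_{\dR}(V)$. The formula then
defines a map from $\calD\oplus\calD[-1]$ to this total complex, compatibly with
changes of $r$ and $r'$. For large finite $r'$, Theorem~\ref{kato} says that it
is a quasi-isomorphism for each fixed $q$, so it is a quasi-isomorphism. The
inverse system $H^\bullet(L,P_{r,r'})$ is thus eventually constant in $r'$. The
transition maps on cochains are surjective, since surjections of Banach spaces
have continuous sections. By the Mittag-Leffler criterion we have a
quasi-isomorphism for $r'=\infty$ as well. Finally, let $r\to-\infty$.
\end{proof}

\noindent{\bf Definition.} The right-hand arrow in Theorem~\ref{main} is
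$(\nu^i)^{-1}$. The map $\exp^*$ is the natural map
$H^i(L,V)\to H^i(L,V\otimes\BB_{\dR}^\nabla)$ followed by $(\nu^i)^{-1}$.
\medskip

\noindent{\bf Note.} This is the map $\exp^*_{(d-i),L,V^*(d)}$ of Section~5.1
in~\cite{Z}. There the two components of $\nu^i$ are written as iterated
connecting maps of the de Rham resolution, applied to $x$ and to
$\log\chi\cup y$. Sign conventions for these affect the bottom and right-hand
arrows of the square in the same way.

\section{The explicit reciprocity law}

\subsection{Cohomology of $D^{\psi=0}$}

\begin{lem}\label{ext}
Let $M$ be a left $\Lambda(U)$-module. If one of the $h_j-1$ is bijective on $M$,
or if all the $f_J$ are, then $\Ext^\bullet_{\Lambda(U)}(\ZZ_p,M)=0$.
\end{lem}
\begin{proof}
Put $\Lambda_j=\Lambda\big(U/\overline{\langle h_1,\dots,h_j\rangle}\big)$ and
$E_j=\Ext^\bullet_{\Lambda(U)}(\Lambda_j,M)$. Right multiplication on $\Lambda_j$
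makes $\Lambda(U)$ act on $E_j$, and $E_0=M$. We have exact sequences of left
modules
\[
0\to\Lambda_{j-1}\xrightarrow{\cdot(h_j-1)}\Lambda_{j-1}\to\Lambda_j\to0,\qquad
0\to\Lambda_{d-1}\xrightarrow{\cdot f_\emptyset}\Lambda_{d-1}\to\ZZ_p\to0 .
\]
By the second, it suffices to show that $f_\emptyset$ is bijective on $E_{d-1}$.
In the first case we may renumber so that $h_1-1$ is bijective. Then $E_1=0$, and
hence $E_j=0$ for all $j\ge1$. In the second case, \eqref{commute} shows that for
$j\notin J$ right multiplication by $(f_{J\cup\{j\}},f_J,f_J)$ is an endomorphism
of the first sequence. By the five lemma and induction on $j$, the element $f_J$
is bijective on $E_j$ for every $J\subset\{j+1,\dots,d-1\}$. Take $j=d-1$.
\end{proof}

\begin{prop}\label{acyclic}
We have $H^i(G_L,D^{\psi=0})=0$ for all $i\ge0$. Moreover, for $s\ge s_*$, every
$s$-bounded cocycle of $G_L$ in $D^{\psi=0}$ is the coboundary of an $s$-bounded
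cochain in $D^{\psi=0}$.
\end{prop}
\begin{proof}
Write $\Lambda=\Lambda(G_L)$. A closed $G_L$-stable subgroup $B\subset D$ is an
inverse limit of discrete $p$-primary $G_L$-modules. It is thus a
$\Lambda$-module, and its cochains are the continuous $\Lambda$-linear maps from
the completed bar resolution of $\ZZ_p$ to $B$. Since $\Lambda$ is
noetherian~\cite{Laz}, $\ZZ_p$ also has a resolution by finite free modules. Both
are projective resolutions in the category of compact $\Lambda$-modules, so they
are homotopy equivalent. Hence $H^i(G_L,B)=\Ext^i_\Lambda(\ZZ_p,B)$, naturally in
$B$. The finite free resolution also shows that $\Ext^i_\Lambda(\ZZ_p,-)$
commutes with increasing unions.

This applies to the closed subgroups $D^{\psi=0}$ and
$B_\mu=\{z\in D^{\psi=0}:w_s(z)\ge\mu\}$. It is therefore enough to show that
$\Ext^\bullet_\Lambda(\ZZ_p,M)=0$ for $M=D^{\psi=0}$ and for
$M=\bigcup_\mu B_\mu$. In both cases Proposition~\ref{inverse} shows that
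$M=\bigoplus_{a\ne0}(M\cap D_a)$, and that the elements of $S_a$ are bijective on
the $\Lambda(U)$-module $M\cap D_a$. By Lemma~\ref{ext} and Shapiro's lemma,
\[
\Ext^\bullet_\Lambda(\ZZ_p[G_L/U],M)=\Ext^\bullet_{\Lambda(U)}(\ZZ_p,M)=0 .
\]
As $\ZZ_p$ has a resolution by finite free $\ZZ_p[G_L/U]$-modules, the result
follows by dimension shifting.
\end{proof}

\subsection{Proof of the reciprocity law}

\begin{lem}\label{AS}
We have $\WW^{\phi=1}=T$. Every continuous function $\alpha$ with values in $\WW$
equals $(\phi-1)b$ for a continuous function $b$ with values in $\WW$.
\end{lem}
\begin{proof}
The first claim holds because $\tilde\AA^{\phi=1}=\ZZ_p$. The additive map
$y\mapsto y^p-y$ is surjective on $\tilde\EE$, and is an isometric automorphism
of the open subgroup $\{v>0\}$. So it has a continuous section. Taking
Teichm\"uller lifts, we can write $\alpha=(\phi-1)b'+p\alpha'$ with $b'$ and
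$\alpha'$ continuous. Iterating gives a uniformly convergent series for $b$.
\end{proof}

\noindent{\bf Definition.} Let $i\ge1$, and let $c$ be an $i$-cocycle of $G_L$ in
$D^{\psi=1}$. Then $(\phi-1)c$ is a cocycle in $D^{\psi=0}$. We inflate cochains
from $G_L$ to $\calG_L$ without changing notation. By Proposition~\ref{acyclic}
and Lemma~\ref{AS}, there are $(i-1)$-cochains $\alpha$ of $G_L$ in $D^{\psi=0}$
and $b$ of $\calG_L$ in $\WW$ with
\begin{equation}\label{delta}
\partial\alpha=(\phi-1)c,\qquad(\phi-1)b=\alpha .
\end{equation}
The cocycle $c-\partial b$ is killed by $\phi-1$, so it has values in $T$. Put
$\delta^{(i)}[c]=[c-\partial b]$.
\medskip

This class is independent of the choices. For fixed $\alpha$, the cochain $b$ is
unique up to a cochain in $T$. By Proposition~\ref{acyclic}, $\alpha$ is unique
if $i=1$, and is otherwise unique up to a coboundary $\partial\alpha'$. Adding
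$\partial\alpha'$ to $\alpha$ is matched by adding $\partial b'$ to $b$, where
$(\phi-1)b'=\alpha'$, and this leaves $\partial b$ unchanged. If $c=\partial c'$,
we may take $\alpha=(\phi-1)c'$ and $b=c'$, which gives zero. Inverting $p$, we
obtain a homomorphism
\[
\delta^{(i)}:H^i(G_L,\DD(V)^{\psi=1})\longrightarrow H^i(L,V).
\]
It is the map of Section~6.3 in~\cite{Z}, which sends $c$ to the pair
$(\alpha,c)$ in the cone of $\phi-1$, and this pair to the Galois cocycle
$c-\partial b$.

\begin{thm}\label{law}
Let $V$ be any $p$-adic representation of $\calG_L$, and let $n\ge m+4$ and
$i\ge1$. Then $\DD(V)^{\psi=1}\subset\DD^{\dagger,n}(V)$. For every
$x\in H^i(G_L,\DD(V)^{\psi=1})$, the image of $\delta^{(i)}(x)$ in
$H^i(L,V\otimes\BB_{\dR}^{\nabla+})$ is the inflation of $\phi^{-n}(x)$.
\end{thm}
\begin{proof}
Put $s=ps_*$. Then $s<(3p+1)p^{m+1}<s_n$, so the first claim follows from
Corollary~\ref{psione}.

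After multiplying $x$ by a power of $p$, we may represent it by a cocycle $c$ in
$D^{\psi=1}$. By Corollary~\ref{psione} and (W2), both $c$ and $\phi(c)$ are
$s$-bounded. By Proposition~\ref{acyclic}, we may choose $\alpha$
in~\eqref{delta} to be $s$-bounded. Since $\phi(b)=b+\alpha$, we have at every
point and for every $k$
\[
p\,w_{s,k}(b)\ge w_{s,k}(\phi b)\ge\min\{w_{s,k}(b),w_s(\alpha)\}.
\]
Hence $w_s(b)\ge\min\{0,w_s(\alpha)/p\}$, and $b$ is $s$-bounded too. By
Lemma~\ref{iota}, $\phi^{-n}(c)$ and $\phi^{-n}(b)$ are continuous cochains in
$V\otimes\BB_{\dR}^{\nabla+}$. As $c-\partial b$ has values in $T$,
\[
c-\partial b=\phi^{-n}(c-\partial b)=\phi^{-n}(c)-\partial\big(\phi^{-n}(b)\big).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $n\ge m+4$, and note that the choice of $m$ involved only $T/pT$. Map the
identity of Theorem~\ref{law} to $H^i(L,V\otimes\BB_{\dR}^\nabla)$ and apply
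$(\nu^i)^{-1}$. This gives
$\exp^*\circ\,\delta^{(i)}=(\nu^i)^{-1}\circ\phi^{-n}$.
\end{proof}

\end{document}
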